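\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{df}[thm]{Definition}

\newcommand{\Ai}{{\rm Ai}}
\newcommand{\RV}{{\rm RV}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\K}{\mathcal K}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ex}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Asymptotic Number of Reticulation-Visible Networks\\ and a Local Limit Theorem for Their Reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of reticulation-visible networks with $n$ leaves is asymptotic to $Cn^{-2/3}e^{a_1bn^{1/3}}(\Lambda/e^2)^nn^{2n}$, where $a_1$ is the largest zero of the Airy function and $C,b,\Lambda$ are explicit. This number was previously known up to a factor $\exp(\Oh(n^{2/3}\log^{2/3}n))$. We also find the first-order asymptotics of the number of these networks with $k$ reticulations when $k/n$ stays in a compact subinterval of $(1,3)$, and we prove a local limit theorem for the number of reticulations of a random network.
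\end{abstract}

\section{Introduction and Results}

Phylogenetic networks describe evolutionary histories that involve hybridization or gene transfer; see \cite{HuRuSc}. A basic question about a class of networks is how many members it has. For tree-child networks and for galled networks, this question has by now been answered asymptotically. We answer it for reticulation-visible networks, a standard class that contains both. We first fix the terminology.

\begin{df}[Phylogenetic Networks]
A {\it phylogenetic network} with $n$ leaves is a directed acyclic graph without parallel edges, considered up to label-preserving isomorphism, in which the pair (indegree, outdegree) equals
\begin{itemize}
\item $(0,1)$ for exactly one node, the {\it root};
\item $(1,0)$ for exactly $n$ nodes, the {\it leaves}, which carry the labels $1,\ldots,n$;
\item $(1,2)$ or $(2,1)$ for all other nodes, called {\it tree nodes} and {\it reticulations}, respectively.
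\end{itemize}
\end{df}

\begin{df}[Reticulation-Visible Networks]
A node is {\it visible} if there is a leaf such that the node lies on all paths from the root to this leaf. A network is {\it reticulation-visible} if all its reticulations are visible. It is {\it tree-child} if no inner node has only reticulations as children, and {\it galled} if every reticulation is reached from some tree node by two edge-disjoint paths through tree nodes.
\end{df}

Let $\RV_{n,k}$ and $\TC_{n,k}$ count the reticulation-visible and the tree-child networks with $n$ leaves and $k$ reticulations. A reticulation-visible network has at most $3n-3$ reticulations \cite{BoSe,GuZh}, so $\RV_n:=\sum_k\RV_{n,k}$ is finite.

For $k=o(n^{1/2})$, tree-child networks and general networks are asymptotically equinumerous \cite{YuZh}, which determines $\RV_{n,k}$ in this range. For galled networks, the same formula holds only for $k=o(n^{1/3})$ \cite{FuYu}. In all three classes, however, most networks have linearly many reticulations. The total number of galled networks is asymptotic to a constant times $n^{-1}(8/e^2)^nn^{2n}$ \cite{FuYuZh2}. The total number of tree-child networks was found up to a bounded factor in \cite{FuYuZh1}, and the constant was recently identified in \cite{Po} and \cite{MaSt}. The main case is that of $n-1$ reticulations, for which, by \cite{Po},
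\begin{equation}\label{tc}
\TC_{n,n-1}\sim\pi\Ai'(a_1)(3n)^{-2/3}e^{a_1(3n)^{1/3}}\left(\frac{12}{e^2}\right)^nn^{2n}.
\end{equation}
Here $a_1=-2.338\ldots$ is the largest zero of the Airy function $\Ai$.

Much less is known about $\RV_n$. Chang and Fuchs \cite{ChFu} expressed it as a sum over component graphs and showed that $\RV_{n,3n-3}=\TC_{n,n-1}$. The strongest result so far is due to Pons Viver \cite{Po}, who proved that
\begin{equation}\label{pv}
\log\RV_n=2n\log n+n\log(\Lambda/e^2)+\Oh(n^{2/3}\log^{2/3}n)
\end{equation}
with $\Lambda/e^2=13.9657\ldots$, together with a large deviation principle for the number of reticulations. The error term in (\ref{pv}) is too large to reveal either a stretched exponential as in (\ref{tc}) or the fluctuations of the number of reticulations.

To state our results, let $y>0$ and
\[
W(x):=\frac{1-2x}{(1-2x)^{3/2}-yx}.
\]
Let $\rho\in(0,1/2)$ be the pole of $W$, let $R:=\lim_{x\to\rho}(\rho-x)W(x)$, and define $\tau\in(0,\rho)$ by $\tau W'(\tau)=W(\tau)$. Set
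\begin{align*}
\Lambda(y)&:=\left(\int_\tau^\rho\frac{WW''}{W'^3}\,dx\right)^{-1},\qquad
b(y):=\left(\frac{\Lambda(y)}{2}\right)^{1/3}\int_\tau^\rho\frac{W''^{2/3}}{W'}\,dx,\\
\zeta(y)&:=\int_\tau^\rho\frac{WW''}{W'^3}\left(\frac{1/y-W}{2(1-2x)}-\frac{yW^2}{8}\left(\frac{15}{(1-2x)^3}-\frac1{1-2x}-2\right)\right)dx,\\
C(y)&:=\frac{2^{3/2}\pi\Ai'(a_1)R^{5/6}e^{\zeta(y)}}{y\,\tau^{1/2}W''(\tau)^{1/6}\Lambda(y)^{2/3}}.
\end{align*}
Up to a change of variables, $W$ and $\Lambda$ are the kernel and the growth rate found in \cite{Po}.

\begin{pro}\label{main}
As $n\to\infty$, uniformly for $y$ in compact subsets of $(0,\infty)$,
\[
\sum_k\RV_{n,k}y^k\sim C(y)\,n^{-2/3}e^{a_1b(y)n^{1/3}}\left(\frac{y\Lambda(y)}{e^2}\right)^nn^{2n}.
\]
\end{pro}

The case $y=1$ is our first main result. (Decimal values are obtained by quadrature and are not used in the proofs.)

\begin{thm}\label{total}
As $n\to\infty$,
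\[
\RV_n\sim Cn^{-2/3}e^{a_1bn^{1/3}}\left(\frac{\Lambda}{e^2}\right)^nn^{2n},
\]
where $C=C(1)\approx0.030$, $b=b(1)\approx1.322$ and $\Lambda=\Lambda(1)\approx103.19$.
\end{thm}

Our second main result refines this count by the number of reticulations. Set $\mu(y):=1+y\Lambda'(y)/\Lambda(y)$ and $\sigma^2(y):=y\mu'(y)$.

\begin{thm}\label{local}
The function $\sigma^2$ is positive, and $\mu$ is a bijection from $(0,\infty)$ to $(1,3)$.
\begin{itemize}
\item[(i)] Uniformly for $k/n$ in compact subsets of $(1,3)$, with $y$ defined by $\mu(y)=k/n$,
\[
\RV_{n,k}\sim\frac{C(y)}{\sqrt{2\pi}\,\sigma(y)}\,n^{-7/6}e^{a_1b(y)n^{1/3}}y^{n-k}\left(\frac{\Lambda(y)}{e^2}\right)^nn^{2n}.
\]
\item[(ii)] Let $X_n$ be the number of reticulations of a uniformly random reticulation-visible network with $n$ leaves. With $\mu=\mu(1)\approx1.803$ and $\sigma=\sigma(1)$, uniformly in $k$,
\[
\mathbb P(X_n=k)=\frac1{\sigma\sqrt{2\pi n}}\exp\left(-\frac{(k-\mu n)^2}{2\sigma^2n}\right)+o(n^{-1/2}).
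\]
\end{itemize}
\end{thm}

The proofs of (\ref{tc}) start from exact recurrences that are special to tree-child networks. We use instead an integral recursion that allows more general weights. We analyze it with Airy-type sub- and supersolutions, an idea that Elvey Price, Fang and Wallner \cite{ElFaWa} introduced for recurrences. Formula (\ref{tc}) serves only to evaluate one absolute constant, and (\ref{pv}) is not used.

Section~\ref{chains} reduces the problem to weighted acyclic structures, which we call assemblies. These are counted in Section~\ref{count}. Section~\ref{rv} contains the proofs of Proposition~\ref{main} and Theorem~\ref{local}, and Section~\ref{con} some closing remarks. Throughout, $y$ ranges over a fixed compact subset of $(0,\infty)$ and all estimates are uniform in $y$. The letters $c$ and $K$ denote positive constants that may change from line to line.

\section{Chains and Assemblies}\label{chains}

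Deleting the incoming edges of all reticulations splits a network into trees, its {\it components}. We keep each deleted edge as a pendant edge of the component in which it starts and call it a {\it stub}. A reticulation is {\it inner} if its two stubs belong to the same component. The following characterization is known; see \cite{GuDaZh}.

\begin{lmm}\label{char}
A network is reticulation-visible if and only if every component contains a leaf or both stubs of a reticulation.
\end{lmm}
\begin{proof}
If the condition holds, start at a reticulation and follow inner reticulations until a component with a leaf is reached. All paths from the root to this leaf pass through the starting point.

Conversely, let $w$ be a visible reticulation whose component has no leaf. Then $w$ lies on all paths from the root to some other reticulation. The first such reticulation in a topological order has both parents in the component of $w$. Finally, the component of the root contains both stubs of the first reticulation of the network, if there is one, and all leaves otherwise.
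\end{proof}

Consider a component with $t$ pendant edges (leaves or stubs) and $i$ inner reticulations, and label every stub by its reticulation. The result is a rooted binary tree in which $i$ labels occur twice and the others once, and in which no cherry has two equal labels. Write the number of such trees, for a given multiset of labels, as $\pi_{t,i}(2t-3)!!/2^i$. Clearly, $\pi_{t,0}=1$ and $\pi_{t,1}=1-1/(2t-3)$.

\begin{lmm}\label{pi}
We have $\pi_{t,i}\le1$.
\end{lmm}
\begin{proof}
Distinguish the two copies of each repeated label and call them mates. Call a node symmetric if its two subtrees are exchanged by swapping mates. The stabilizer of a tree under such swaps has order $2^{j}$, where $j$ is the number of symmetric nodes. Hence $\pi_{t,i}(2t-3)!!$ counts the trees on $t$ distinct labels without a cherry of mates, together with a chosen set of symmetric nodes.

The subtrees below different symmetric nodes are disjoint. For each chosen node, take the smallest label $a$ below it, remove the mate of $a$, and reattach it as the sibling of $a$. This creates exactly one cherry of mates. The chosen node is the lowest node strictly above this cherry whose leaf set is closed under taking mates, and its second subtree is recovered as the mirror image of the first. We thus have an injection into the set of all $(2t-3)!!$ trees.
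\end{proof}

A {\it chain} is a sequence of components, the last of which has exactly one leaf. Each of the others has no leaf and is joined to the next one by an inner reticulation, called a {\it link}. The remaining stubs are {\it free} and carry distinct labels. Let $x$ mark free stubs, let $y$ mark links, and put $T(x):=1-\sqrt{1-2x}$. The last component has exponential generating function $T'$, and each of the others has $A:=(T''-T')/2=x(1-2x)^{-3/2}$. Thus chains are counted by
\[
\frac{T'(x)}{1-yA(x)}=W(x)=:\sum_{d\ge0}w_d\frac{x^d}{d!}.
\]

\begin{df}[Assemblies]
An {\it assembly} of size $m$ is built as follows. Choose a root in $\{1,\ldots,m\}$, and give every other element an ordered pair of parents, possibly equal, so that no directed cycle arises. If $j$ occurs $d_j$ times as a parent, choose for $j$ a chain whose $d_j$ free stubs are labeled by these occurrences. The weight of the assembly is $2^{1-m}y^{\#\text{links}}$. The total weight of all assemblies of size $m$ is denoted by $m!Z_m$. We write $\mathbb P_m$ and $\mathbb E_m$ for the distribution proportional to the weights.
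\end{df}

The free stubs of an assembly come in $m-1$ pairs. A pair that lies within one component is a {\it self-pair}. Let $p_j$ be the number of free stubs in the last component of chain $j$. Giving this component $l$ unordered leaves instead of one multiplies its count by
\[
\varrho_l(p_j):=\frac{(2p_j+2l-3)!!}{l!\,(2p_j-1)!!}.
\]
Suppose that chain $j$ gets $l_j$ leaves. Consider a component with $t$ pendant edges and $i$ inner reticulations, counting both its link and its self-pairs. Assign to it the factor $\pi_{t,i}$ if it is last in its chain, and $\pi_{t,i}/(i\pi_{t,1})$ otherwise. Let $\varpi(l_1,\ldots,l_m)$ be the product of all these factors, and put $\varpi:=\varpi(1,\ldots,1)$. Every factor lies in $[0,1]$, by Lemma~\ref{pi} and because $\pi_{t,1}\ge1/2$ for $t\ge3$. Components without self-pairs have factor $1$.

\begin{lmm}\label{exact}
We have
\[
\sum_k\RV_{n,k}y^k=n!\sum_{m=1}^ny^{m-1}Z_m\,\mathbb E_m\Bigg[\sum_{\substack{l_1+\cdots+l_m=n\\ l_j\ge1}}\varpi(l_1,\ldots,l_m)\prod_{j=1}^m\varrho_{l_j}(p_j)\Bigg].
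\]
\end{lmm}
\begin{proof}
The reticulations that lie on all paths to a given leaf are linearly ordered. Hence automorphisms of a reticulation-visible network fix every reticulation, and the trees of its components can be counted independently.

In each leafless component, declare one of its $i$ inner reticulations to be a link and assign the weight $1/i$ to this choice; by Lemma~\ref{char}, $i\ge1$. This splits the network into $m$ chains, with $l_1,\ldots,l_m$ leaves and $m-1$ reticulations that are not links. A chain can only be entered at its top, so the network is acyclic if and only if the parent relation between the chains is. Labeling the chains and distributing the leaf labels gives the factor $n!/(m!\prod l_j!)$.

For a pair with stubs in two different components, the two orders cancel the weight $1/2$. A last component is therefore counted $(2t-3)!!/2^i$ times in the assemblies, and any other component $\pi_{t,1}(2t-3)!!/2^i$ times. The factors in $\varpi(l_1,\ldots,l_m)$ turn these numbers into $\pi_{t,i}(2t-3)!!/2^i$ and into $1/i$ times this number, respectively.
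\end{proof}

Given the parent relation, the chains of a random assembly are independent. We need two bounds for them.

\begin{lmm}\label{onechain}
For a random chain with $d$ free stubs, uniformly in $d$:
\begin{itemize}
\item[(i)] each moment of the number $p$ of free stubs in its last component is bounded, and $\mathbb E\varrho_l(p)\le K^{l-1}$;
\item[(ii)] two given free stubs lie in the same component with probability at most $K/d$.
\end{itemize}
\end{lmm}
\begin{proof}
Since $yA(\rho)=1$ and $\rho<1/2$, the $d$-th coefficients of $1/(1-yA)$ and of $W$ have exact order $\rho^{-d}$. So the value $p$ has probability at most $K\rho^p[x^p]T'(x)$. This gives (i), because $\varrho_1=1$ and $\sum_p\varrho_l(p)\rho^p[x^p]T'=T^{(l)}(\rho)/l!\le K^l$. Marking two free stubs in a common component gives a generating function with a double pole at $\rho$. The expected number of such pairs is thus $\Oh(d)$, and (ii) follows by symmetry.
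\end{proof}

Next, we turn $Z_n$ into an integral. With $u=\sqrt{1-2x}$, we have $W=2u^2/(2u^3+yu^2-y)$. The denominator has one positive root, and its other two roots have negative real part. On the cut, with $a=\sqrt{2t-1}$,
\[
\Im W(t+i0)=\frac{4a^5}{y^2(1+a^2)^2+4a^6}>0.
\]
By Cauchy's formula, $W(x)=R/(\rho-x)+\pi^{-1}\int_{1/2}^\infty\Im W(t+i0)\,dt/(t-x)$. Consequently, for $x<\rho$,
\begin{equation}\label{nu}
W(x)=\int_0^\infty e^{x\lambda}\nu(\lambda)\,d\lambda,\qquad R\le e^{\rho\lambda}\nu(\lambda)\le R+K\lambda^{-1/2},
\end{equation}
where $\nu$ is a probability density.

\begin{lmm}\label{integral}
With $S_j:=\lambda_1+\cdots+\lambda_j$,
\[
Z_n=\int\prod_{j=1}^n\nu(\lambda_j)\,d\lambda_j\int_{\substack{0<M_1<\cdots<M_{n-1}\\ M_i\le S_i}}\ \prod_{i=1}^{n-1}M_i\,dM_i.
\]
\end{lmm}
\begin{proof}
We have $w_d=\int\lambda^d\nu(\lambda)d\lambda$. So we may represent chain $j$ by an interval of length $\lambda_j$, and let each non-root chain choose an unordered pair of points in the union of the intervals.

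Place the intervals side by side on $[0,\infty)$, beginning with the root. At each step, consider the unplaced chains whose two points have both been placed, and append the one whose larger point is leftmost. This procedure places all chains if and only if there is no cycle. The larger point $M_i$ of the $(i+1)$-st chain satisfies exactly the stated inequalities, and its smaller point is arbitrary in $[0,M_i]$. Each ordered configuration arises from $n!$ labeled ones.
\end{proof}

From now on, the chains are numbered in this order. Let $N_j$ be the number of points $M_i$ in $(S_{j-1},S_j]$; we say that these pairs {\it close} on chain $j$. Put $\bar S_j:=S_j-\lambda_j/2$ and $q_j:=1+\sum_{i\le j}(N_i-1)$. The sequence $(\lambda_j,N_j)_j$ has weight $\prod_j\nu(\lambda_j)(\lambda_j\bar S_j)^{N_j}/N_j!$, subject to $q_j\ge1$ for $j<n$ and $q_n=0$. Given this sequence, the pairs choose their other stubs independently: a pair that closes on chain $j$ chooses
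\begin{equation}\label{choice}
\text{chain }i<j\text{ with probability }\lambda_i/\bar S_j,\qquad\text{chain }j\text{ with probability }\lambda_j/(2\bar S_j).
\end{equation}

Let $f_j(S,q)$ be the density of the weight of the first $j$ steps at $S_j=S$ and $q_j=q\ge1$. Then $Z_n=\int f_{n-1}(S,1)\,dS$ and $f_j=\K f_{j-1}$, where
\[
(\K f)(S,q):=\int_0^S\sum_{N=0}^q\frac{(\lambda(S-\lambda/2))^N}{N!}f(S-\lambda,q+1-N)\,\nu(\lambda)\,d\lambda.
\]

The definition of $Z_n$ also makes sense for $W(x)=1/(1-x)$, with $w_d=d!$ and $\nu(\lambda)=e^{-\lambda}$. We call this the {\it tree-child case}. The $n$ components of a tree-child network with $n-1$ reticulations are paths, each ending in a leaf, and $d$ stubs can be placed on a path in $d!$ ways. Hence $n!Z_n=\TC_{n,n-1}$ in this case.

\section{Counting Assemblies}\label{count}

This section is devoted to the following result. Its proof covers the tree-child case as well.

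\begin{pro}\label{Zn}
As $n\to\infty$,
\[
n!Z_n\sim\frac{2^{3/2}\pi\Ai'(a_1)R^{5/6}}{\tau^{1/2}W''(\tau)^{1/6}}(\Lambda n)^{-2/3}e^{a_1bn^{1/3}}\left(\frac{\Lambda}{e^2}\right)^nn^{2n}.
\]
\end{pro}

We begin with a change of measure. For $x<\rho$, put $v:=W'/W$. Under $\Ex=\Ex_x$, let $\lambda$ have density $e^{x\lambda}\nu(\lambda)/W(x)$, put $\ell:=\lambda/v$, and let $N$ be Poisson with parameter $\ell$. Then
\[
\Ex\ell=\Ex N=1,\qquad s:=\Ex\ell^2={\rm Var}\,N=\frac{WW''}{W'^2},\qquad s_3:=\Ex\ell^3=\Ex(N-1)^3=\frac{W^2W'''}{W'^3}.
\]
We have $v\asymp1/(\rho-x)$ and, outside the tree-child case, $W\asymp v+\sqrt v$. So, by (\ref{nu}), the density of $\ell$ is at most $K(1+\ell^{-1/2})e^{-c\ell}$ for all $x$. In particular, $\ell$ and $N$ have uniformly bounded exponential moments.

Define
\[
J(x):=\int_x^\rho\frac{WW''}{W'^3}=\frac{W}{2W'^2}+\frac12\int_x^\rho\frac1{W'},\qquad\gamma:=vW'J.
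\]
Since $v$ increases, $\int_x^\rho1/W'=\int_x^\rho v^{-2}W'/W^2<W/W'^2$, and thus $1/2<\gamma<1$. Moreover, $\gamma\to2/3$ as $x\to\rho$ and $\gamma\to3/5$ as $x\to-\infty$, while $\gamma\equiv2/3$ in the tree-child case. So $\gamma$ stays in a compact subinterval of $(1/2,1)$.

The function $r:=v/\gamma=1/(W'J)$ increases from $0$ to $\infty$, with $r\,dx/dr=\gamma/(sv(1-\gamma))$. For real $j,S>0$, we {\it define} $x$ by $r=S/j$. Then $\lambda/S=\gamma\ell/j$. Put
\begin{gather*}
z:=\frac{J(x)}j=\frac1{SW'(x)},\qquad\Psi:=-j\log z-j-S(x-1/v),\qquad\eta:=\log(Sv),\\
B:=(2z)^{-1/3}\int_x^\rho\frac{W''^{2/3}}{W'},\qquad\kappa:=\left(\frac{2\gamma}{s^2j}\right)^{1/3}.
\end{gather*}
Write $\dot h:=j\partial_jh+\gamma S\partial_Sh$. Differentiation gives
\begin{equation}\label{der}
\begin{gathered}
\partial_j\Psi=-\log z,\quad\partial_S\Psi=\frac1v-x,\quad S^2\partial_S^2\Psi=-\frac j{1-\gamma},\quad S\partial_S\log z=-\frac1{1-\gamma},\\
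\dot z=0,\quad\dot x=-\frac\gamma{sv},\quad\dot B=\frac{js\kappa^2}2,\quad\dot\eta=\frac\gamma s=\frac{js\kappa^3}2,\quad\eta_1:=S\partial_S\eta=1+\frac{(s-1)\gamma}{s(1-\gamma)}.
\end{gathered}
\end{equation}

Call a function of $r$ {\it tame} if it and each of its derivatives $(r\partial_r)^i$ are bounded on $(0,\infty)$, and if it converges, as $r\to\infty$, to its constant value in the tree-child case. The moments of $\ell$ and the functions $\gamma$, $j^{1/3}\kappa$ and $j^{-1/3}B$ are tame. Indeed, boundedness and the limits follow from the simple pole at $\rho$ and from the expansion $W\sim(-2x)^{-1/2}$ at $-\infty$. By (\ref{der}), the derivatives are expressed through the same functions.

For a parameter $\theta$, on which constants may depend, let
\[
H_j(S,q):=e^{L(j,S)+q\eta},\qquad L:=\Psi+a_1B+\theta\log z-\tfrac12\log(s(1-\gamma)S).
\]
Since $SvW=1/z$, we have for every function $\varphi$, with $q':=q+1-N$,
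\begin{equation}\label{tilt}
\K(H_{j-1}\varphi)=H_j\,\Ex\big[e^\Omega\varphi(S-\lambda,q');\ \lambda<S,\ q'\ge1\big],
\end{equation}
where
\begin{align*}
\Omega:={}&L(j-1,S-\lambda)-L(j,S)-\log z-\lambda(x-1/v)\\
&+q'\big(\eta(j-1,S-\lambda)-\eta(j,S)\big)+N\log(1-\lambda/(2S)).
\end{align*}
By (\ref{der}), $L$ is concave in $S$ for large $j$, and $\eta$ increases with $S$. Bounding $L(j-1,\cdot)$ by its tangent at $S$ gives, for $\lambda<S$ and $q'\ge1$,
\begin{equation}\label{global}
\Omega\le K\big(j^{-2/3}(1+\ell)+q/j\big).
\end{equation}

We now construct an approximate solution $F_j$ of the recursion and a function $G_j$ that controls its error. Put $\eps:=j^{-1/3}$, $\xi:=\kappa q$ and $U_0(\xi):=\Ai(a_1+\xi)$.

\begin{lmm}\label{approx}
There are functions $F_j$ and $G_j$ with the following properties for large $j$.
\begin{itemize}
\item[(i)] We have $G_j\asymp H_je^{-\xi}$ and $|F_j-H_jU_0(\xi)|\le K\eps G_j$. If $q>j^{3/4}$, then $|F_j|\le G_j/j$. Moreover,
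\[
F_j(S,1)=H_j(S,1)\left(\frac{\kappa s\Ai'(a_1)}{2\,\mathbf P(N=0)}+\Oh(\eps^2)\right).
\]
As $S\to\infty$, the ratios $F_j/H_j$ and $G_j/H_j$ converge to their values in the tree-child case, where they do not depend on $S$.
\item[(ii)] There are functions $D_j\ge\eps^2G_j$ such that, for $q\le j^{3/4}$,
\[
|\K F_{j-1}-F_j|\le K\eps^2D_j,\qquad\K G_{j-1}\le G_j-cD_j+K_0\eps^2F_j.
\]
\end{itemize}
\end{lmm}
\begin{proof}
Let $q\le j^{3/4}$, $\xi':=\kappa(j-1,S-\lambda)q'$ and $\mathcal G:=\{\ell,N\le\log^2j\}$. For $\lambda<S$ and $q'\ge1$,
\begin{equation}\label{xi}
\xi'\ge\xi-K\eps(1+\ell+N).
\end{equation}
Together with (\ref{global}), this shows that the complement of $\mathcal G$ contributes $\Oh(j^{-10}e^{-\xi})$ to the expectation in (\ref{tilt}) whenever $\varphi=\Oh(e^{-\xi'})$.

{\it Step 1: expansion.} On $\mathcal G$, Taylor's formula and (\ref{der}) give
\begin{align}
\Omega&=-\frac{s\kappa^2}2(a_1+\xi)-\frac{\gamma(\ell-1)}j(a_1S\partial_SB+\eta_1q)+\frac Qj+\Oh\big(\eps^4(1+\xi)(1+\ell+N)^3\big),\label{Om}\\
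\xi'&=\xi+\kappa(1-N)-\frac\xi j\left(\frac{\dot\kappa}\kappa+\alpha_2(\ell-1)\right)+\Oh\big(\eps^4(1+\xi)(1+\ell+N)^3\big),\nonumber
\end{align}
where
\[
Q:=-\frac{\gamma(1-2\ell+\gamma\ell^2)}{2(1-\gamma)}-(1-N)\left(\frac\gamma s+\gamma\eta_1(\ell-1)\right)-\frac{\gamma N\ell}2-\alpha-\alpha_1(\ell-1).
\]
Here $\alpha_1,\alpha_2$ are bounded, and $\alpha:=-\frac12\big(\dot s/s-\dot\gamma/(1-\gamma)+\gamma\big)$ comes from the last term of $L$. Note that $\Omega=o(1)$ and $\xi'\ge-1$ on $\mathcal G$.

Let $U$ and its first four derivatives be $\Oh(e^{-2\xi})$ on $[-1,\infty)$. Since $\Ex N\ell=s$ and $\Ex(\ell-1)(N-1)=s-1$, we obtain
\begin{equation}\label{expand}
\Ex[e^\Omega U(\xi');\mathcal G]=U+\frac{s\kappa^2}2\mathcal LU+\frac1j\mathcal MU+\Oh(\eps^4e^{-\xi}),
\end{equation}
where $\mathcal LU:=U''-(a_1+\xi)U$ and
\[
\mathcal MU:=(\Ex Q)U+\Big(\gamma(s-1)(a_1\kappa S\partial_SB+\eta_1\xi)-\xi\frac{\dot\kappa}\kappa\Big)U'-\frac{\gamma s_3}{3s^2}U'''.
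\]

{\it Step 2: the first correction.} We have $\mathcal LU_0=0$. For polynomials $P_1,P_2$,
\[
\mathcal L(P_1U_0+P_2U_0')=(P_1''+2(a_1+\xi)P_2'+P_2)U_0+(2P_1'+P_2'')U_0'.
\]
The right-hand side can be any polynomial combination of $U_0$ and $U_0'$: eliminating $P_1'$ leaves a triangular system for $P_2$ with diagonal entries $1,3,5,\ldots$. So there is $U_1=P_1U_0+P_2U_0'$, with tame coefficients, such that $(\gamma/s)\mathcal LU_1=-\mathcal MU_0$.

We compute $U_1(0)$. Integrating over $[0,\infty)$,
\[
\int U_0\mathcal LU_1=U_0'(0)U_1(0),\qquad\int U_0U_0'=0,\qquad\int U_0^2=-2\int\xi U_0U_0'=2\int U_0U_0'''=U_0'(0)^2.
\]
From (\ref{der}),
\[
\frac{\dot\gamma}\gamma=1-2\gamma+\frac\gamma s,\qquad\frac{\dot s}s=2\gamma-\frac\gamma s-\frac{\gamma s_3}{s^2},\qquad\frac{3\dot\kappa}\kappa=-2\gamma+\frac\gamma s-\frac{2\dot s}s.
\]
The first identity gives $\Ex Q-\frac12\gamma(s-1)\eta_1=\dot s/(2s)$. The other two then give
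\[
\frac1{U_0'(0)^2}\int U_0\mathcal MU_0=\frac{\dot s}{2s}+\frac{\dot\kappa}{2\kappa}-\frac{\gamma s_3}{6s^2}=-\frac{\gamma s_3}{3s^2}.
\]
Therefore $U_1(0)=\beta U_0'(0)$ with $\beta:=s_3/(3s)$.

{\it Step 3: the boundary.} Let $\phi(w):=\Ex w^N$. Define $V(q):=0$ for $q\le0$, and
\[
\sum_{q\ge1}V(q)w^q:=\frac{sw}{2(\phi(w)-w)}.
\]
Then $V(1)=s/(2\mathbf P(N=0))$ and $\Ex V(q')=V(q)$ for $q\ge1$. The functions $\phi$ and $r\partial_r\phi$ are uniformly bounded on a disc of radius larger than $1$. For each of the laws of $N$, and for each of their limits, the only zero of $\phi(w)-w$ in the closed unit disc is the double zero at $w=1$. By compactness, the same holds in a fixed larger disc. Subtracting the principal part at $w=1$ shows that $\omega(q):=V(q)-q-\beta$ satisfies
\[
|\omega(q)|+|r\partial_r\omega(q)|\le Ke^{-cq}\qquad(q\ge1).
\]
Also, $\Ex\omega(q')=\omega(q)$ for $q\ge1$. Set
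\[
F_j:=H_j\big(U_0(\xi)+\kappa U_1(\xi)+\kappa U_0'(0)\omega(q)\big).
\]

We insert $F_{j-1}$ into (\ref{tilt}). By Step 2, the bracket at $q'\le0$ is $\Oh(\eps^2(1+|q'|)^2)$ on $\mathcal G$. Dropping the restriction $q'\ge1$ therefore costs $\Oh(\eps^2e^{-cq})$. Replacing $(j-1,S-\lambda)$ by $(j,S)$ in the coefficients of $\kappa U_1$ costs $\Oh(\eps^4e^{-\xi})$. By (\ref{expand}) and the choice of $U_1$, the term $U_0+\kappa U_1$ is reproduced up to $\Oh(\eps^4e^{-\xi})$. The term with $\omega$ is reproduced up to $\Oh(\eps^2e^{-cq})$. Hence
\begin{equation}\label{Ferr}
|\K F_{j-1}-F_j|\le KH_j(\eps^4e^{-\xi}+\eps^2e^{-cq}).
\end{equation}

{\it Step 4: the function $G_j$.} Fix a smooth positive function $g$ with $g\ge1$ on $[-1,0]$, $g(0)=1$ and $g''(0)<a_1$, which is a multiple of $e^{-\xi}$ for $\xi\ge1$. Then
\[
\mathcal Lg\le-c(1+\xi)g+KU_0\qquad\text{on }[0,\infty).
\]
Indeed, $\mathcal Lg\le-c(1+\xi)g$ near $0$ and near $\infty$, and $U_0$ is positive in between. Next, $\Ex\min(e^{c_0(N-1)},2)=1+sc_0^2/2+\Oh(c_0^3)$ as $c_0\to0$. We fix $c_0>0$, smaller than the constant $c$ in (\ref{Ferr}), for which this expectation exceeds $1$ uniformly. Set
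\[
G_j:=H_j\big(g(\xi)-\tfrac12e^{-c_0q}\big),\qquad D_j:=H_j\big(\eps^2g(\xi)+e^{-c_0q}\big).
\]
Part (i) is now immediate, and (\ref{Ferr}) is the first inequality of (ii).

On $\mathcal G$, the function $g(\xi')-\frac12\min(e^{-c_0q'},2)$ equals $G_{j-1}/H_{j-1}$ for $q'\ge1$ and is non-negative for $q'\le0$. By (\ref{Om}),
\begin{align*}
\Ex[e^\Omega g(\xi');\mathcal G]&=g+\tfrac12s\kappa^2\mathcal Lg+o(\eps^2(1+\xi)g),\\
\Ex[e^\Omega\min(e^{-c_0q'},2);\mathcal G]&\ge(1+c)e^{-c_0q}.
\end{align*}
So $\K G_{j-1}\le G_j-cD_j+K_0\eps^2H_jU_0$. Replacing $H_jU_0$ by $F_j$ costs $\Oh(\eps D_j)$, which completes the proof.
\end{proof}

The {\it restricted evolution} of a function $u$, started at time $I$, is defined by $u_I:=u$ and $u_j:=\mathbf 1\{q\le j^{3/4}\}\K u_{j-1}$. It is linear and preserves inequalities.

\begin{lmm}\label{compare}
Let $I$ be large, and suppose that $u_I\le A_IF_I+\delta G_I$ with $A_I\in\mathbb R$ and $\delta\ge0$. Then $u_j\le A_jF_j+\delta_jG_j$ for all $j\ge I$, where
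\[
|A_j-A_I|\le K(\delta+|A_I|I^{-1/3}),\qquad\delta_j=\delta e^{-c'(j^{1/3}-I^{1/3})}+K'(|A_I|+\delta)j^{-2/3}
\]
with constants $c',K'>0$. The corresponding lower bound follows by changing signs.
\end{lmm}
\begin{proof}
Put $A_j:=A_{j-1}+K_0\delta_{j-1}\eps^2$. Summing over $j$ gives the bound on $A_j-A_I$. It also gives $|A_j|\le K(|A_I|+\delta)$ with $K$ independent of $K'$, provided that $I$ is large in terms of $K'$. For $q\le j^{3/4}$, Lemma~\ref{approx}(ii) yields
\[
\K(A_{j-1}F_{j-1}+\delta_{j-1}G_{j-1})\le A_jF_j+\delta_jG_j+\big(\eps^{-2}(\delta_{j-1}-\delta_j)+K\eps^2|A_{j-1}|-c\delta_{j-1}\big)D_j.
\]
The last bracket is at most $0$ if $c'$ is small and $K'$ is large. For $q>j^{3/4}$, we have $u_j=0\le A_jF_j+\delta_jG_j$ by Lemma~\ref{approx}(i). The claim follows by induction.
\end{proof}

The restriction on $q$ will be removed with the help of a cruder bound.

\begin{lmm}\label{crude}
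For $j\ge2$ and $1\le q\le j$,
\[
f_j(S,q)\le\frac{Kj}{Sv^2}\,e^{\Psi+q\eta-cq^2/j}.
\]
\end{lmm}
\begin{proof}
Keep $z=z(j,S)$ fixed. For real $i\in(0,j]$, define $x_i$ by $J(x_i)=zi$, and put $m_i:=1/(zW'(x_i))$ and $v_i:=v(x_i)$. Then $m_j=S$, the sequences $x_i$ and $v_i$ decrease, and
\[
\frac{dm_i}{di}=v_i=\frac{\gamma(x_i)m_i}i,\qquad\frac d{di}\Big(x_i-\frac1{v_i}\Big)=-\frac1{m_i}.
\]
As $\gamma$ stays in a compact subinterval of $(1/2,1)$, it follows that
\begin{equation}\label{traj}
S/m_1\le j,\qquad\sum_{i=1}^jv_i^2\le Kjv^2,\qquad\sum_{i=1}^jv_i\ge S-m_1\ge S-2v\sqrt j.
\end{equation}

Now write $f_j$ as an integral as in Lemma~\ref{integral}, with $j+q-1$ points $M_i\le S$. For $i<j$, let $\beta_i:=(x_i-x_{i+1})+(1/v_{i+1}-1/v_i)$, so that $\beta_i\ge1/m_{i+1}$. Since $M_i\le S_i$,
\[
M_i\le\beta_i^{-1}e^{\beta_iM_i-1}\le m_{i+1}\exp\big((x_i-x_{i+1})S_i+(1/v_{i+1}-1/v_i)M_i-1\big).
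\]
We multiply these bounds, use $M_j\le S$, and sum by parts. With $M_0:=0$ and $Y:=(S-M_j)/v$, this gives
\[
\prod_{i=1}^jM_i\le Sm_2\cdots m_j\,e^{1-j-S(x-1/v)-Y}\prod_{i=1}^je^{x_i\lambda_i-(M_i-M_{i-1})/v_i}.
\]
The remaining $q-1$ points contribute at most $(SvY)^{q-1}/(q-1)!$. Note also that $W(x_i)v_i=1/(zm_i)$. Dropping the constraints $M_i\le S_i$ for $i<j$, we obtain
\[
f_j(S,q)\le ej\,e^\Psi(Sv)^{q-1}p(S)\,\mathbb E\left[\frac{e^{-Y}Y^{q-1}}{(q-1)!};\ Y\ge0\right].
\]
Here $p$ is the density of a sum of independent variables $\lambda_i$ with laws $\Ex_{x_i}$, and $M_j$ is a sum of independent exponential variables with means $v_i$. Convolving the last two of the $\lambda_i$ shows that $p\le K/v$. The integrand is at most $1$, and at most $Ke^{-cq}$ if $Y\le q/2$. Finally, (\ref{traj}) and the Chernoff bound for the lower tail of a sum of non-negative variables give $\mathbb P(Y>q/2)\le Ke^{-cq^2/j}$.
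\end{proof}

From now on, $\theta=5/6$ unless another value is shown as a superscript. Put $G_j^*:=G_j+G_j^{(2)}$. We have $J\asymp r^{-3}$ for $r\ge1$ and $J\ge cr^{-2}$ for $r\le1$, so that $S^{-5/2}\le K(z^{5/6}+z^2)$. Hence Lemma~\ref{crude} implies, for large $j$,
\begin{equation}\label{crude2}
f_j\le K_jG_j^*\quad(q\le j^{3/4}),\qquad f_j\le e^{-c\sqrt j}G_j^*\quad(j^{3/4}<q\le2j^{3/4}).
\end{equation}

Let $f_j^I$ be the part of $f_j$ that comes from paths with $q_i\le i^{3/4}$ for all $I\le i\le j$. This is a restricted evolution. Decompose the other paths at the last time $i$ with $q_i>i^{3/4}$. Since $q$ drops by at most one per step, the second bound in (\ref{crude2}) applies at that time. Lemma~\ref{compare} therefore gives, for large $j$,
\begin{equation}\label{fG}
f_j\le KG_j^*\qquad(q\le j^{3/4}).
\end{equation}

For a function $u$ at time $j<n$, let $\langle u\rangle_j:=\int u_{n-1}(S,1)\,dS$, where $u_{n-1}$ is its restricted evolution. Put $Y_n:=\int F_{n-1}(S,1)\,dS$. We evaluate $Y_n$ by Laplace's method, with $j=n-1$. By (\ref{der}), $\Psi$ is maximal at $x=\tau$. There, $z=1/(\Lambda j)$, $e^\Psi=(\Lambda j/e)^j$, $B=bj^{1/3}$ and $\mathbf P(N=0)=1/W(\tau)$. The Gaussian integral contributes $S\sqrt{2\pi(1-\gamma)/j}$. The other factors are asymptotically constant on the scale $\sqrt j$, and concavity controls the tails. Using $SvW=1/z$, $sS=WW''/(zW'^3)$ and $\kappa=(2z)^{1/3}W'^2/(WW''^{2/3})$, we find
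\begin{equation}\label{Yn}
Y_n\sim\frac{C_0}{\tau^{1/2}W''(\tau)^{1/6}}\,n^{-1/2}(\Lambda n)^{-2/3}e^{a_1bn^{1/3}}\left(\frac{\Lambda n}e\right)^n
\end{equation}
with an absolute constant $C_0>0$.

In the same way, $\int H^{(\theta)}_{n-1}(S,1)\,dS\asymp n^{7/6-\theta}Y_n$. So Lemma~\ref{compare} gives
\begin{equation}\label{end}
|u|\le G_j^{(\theta)}\quad\Longrightarrow\quad|\langle u\rangle_j|\le K\big(1+n^{1/3}e^{-c(n^{1/3}-j^{1/3})}\big)n^{5/6-\theta}Y_n.
\end{equation}
The above decomposition at the last time $i$ with $q_i>i^{3/4}$ now shows that, for large $I<n$,
\begin{equation}\label{exit}
0\le Z_n-\langle f_I^I\rangle_I\le Ke^{-c\sqrt I}Y_n.
\end{equation}

It remains to show that $\langle f_I^I\rangle_I/Y_n$ converges. We first treat the tree-child case. There, $f_j^I$ and $H_j$ are both proportional to $e^{-S}S^{3j+2q-3}$, so their ratio depends only on $j$ and $q$.

\begin{lmm}\label{mix}
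In the tree-child case, for each large $I$ there is $A^I>0$ such that $f_j^I=A^IF_j+o(1)G_j$ as $j\to\infty$, uniformly in $q$.
\end{lmm}
\begin{proof}
Recall that $-o(1)G_j\le F_j\le KG_j$. Let $A^+$ be the least $A$ with $f_j^I\le AF_j+o(1)G_j$, and let $A^-$ be the largest $A$ with $f_j^I\ge AF_j-o(1)G_j$. Both are finite by Lemma~\ref{compare}. The ratio $f_I^I/H_I$ is positive at each of the finitely many $q\le I^{3/4}$. Hence $f_I^I\ge c_I(F_I-G_I/I)$ for some $c_I>0$, and Lemma~\ref{compare} gives $A^->0$.

Suppose that $A^+>A^-$, and let $i$ be large. One of the functions $A^+F_i-f_i^I$ and $f_i^I-A^-F_i$ exceeds $cH_i$ on a set $\mathcal S$ containing half of the $q$ with $1\le\xi\le2$. Assume that it is the first; the other case is symmetric. Adding $o(1)G_i$ to it gives a function $u\ge0$.

Let $m:=\lfloor i^{2/3}\rfloor$ and fix $M\ge2$. We claim that
\[
u_{i+m}\ge c_MH_{i+m}\qquad\text{for }1/M\le\xi\le M.
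\]
By (\ref{tilt}), the ratio $u_{i+m}/H_{i+m}$ is an expectation over $m$ independent steps $(\ell,N)$. Along these, $q$ performs a centered aperiodic random walk, and each step has weight $e^\Omega$. With probability at least $c_M$, the walk stays in the strip $0<\xi<3M$ and ends in $\mathcal S$. To see this, fix a small $\delta>0$. By Donsker's theorem, with probability bounded below, the walk stays in the strip for $(1-\delta)m$ steps and is then in a $\xi$-interval of length $\sqrt\delta$ in which $\mathcal S$ has density at least $1/3$. By the local limit theorem, it then ends in $\mathcal S$ with probability bounded below independently of $\delta$, while it leaves the strip with probability $\Oh(\delta)$. Furthermore, with probability $1-o(1)$, all steps lie in $\mathcal G$ and $\sum\ell\le2m$. On the intersection of these events, (\ref{Om}) gives $\sum\Omega\ge-K_M$. This proves the claim.

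Outside the range $1/M\le\xi\le M$, we have $F_{i+m}\le\delta_MG_{i+m}$ for large $i$, where $\delta_M\to0$ as $M\to\infty$. So $u_{i+m}\ge c_M'(F_{i+m}-\delta_MG_{i+m})$. If $M$ is large enough, Lemma~\ref{compare} yields $u_j\ge\frac12c_M'F_j-o(1)G_j$ as $j\to\infty$.

On the other hand, the same lemma and the definition of $u$ give $u_j\le(A^++\delta_i')F_j-f_j^I+o(1)G_j$, where $\delta_i'\to0$ as $i\to\infty$. For large $i$, these two bounds contradict the minimality of $A^+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Zn}]
Fix large $I\le j$ and $q\le j^{3/4}$, and let $S\to\infty$. Rescale the $\lambda_i$ by $S$ and use (\ref{nu}). Dominated convergence shows that $f_j^I$ is asymptotic to $R^je^{(1-\rho)S}$ times its tree-child counterpart. Moreover, $v\sim2S/(3j)$, $W'\sim Rv^2$ and $S(\rho-x)\to3j/2$. So $H_j$ is asymptotic to $R^{j-5/6}e^{(1-\rho)S}$ times its tree-child counterpart.

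Let $\delta>0$. By Lemma~\ref{mix}, there are arbitrarily large $j$, each with a bound $S_0$, such that $|f_j^I-R^{5/6}A^IF_j|\le\delta G_j$ for $S\ge S_0$. For $S\le S_0$, the value of $z$ is bounded below, so (\ref{crude2}) bounds this difference by a multiple of $G_j^{(2)}$. Thus
\[
|f_j^I-R^{5/6}A^IF_j|\le\delta G_j+K_{j,\delta}G_j^{(2)}
\]
everywhere. By Lemma~\ref{compare} and (\ref{end}),
\[
\langle f_I^I\rangle_I=\langle f_j^I\rangle_j=\big(R^{5/6}A^I+\Oh(\delta+A^Ij^{-1/3})+o(1)\big)Y_n.
\]
As $\delta$ and $j$ are arbitrary, $\langle f_I^I\rangle_I\sim R^{5/6}A^IY_n$. The numbers $A^I$ increase with $I$. By (\ref{exit}), they converge to an absolute constant $A^\infty>0$, and $Z_n\sim R^{5/6}A^\infty Y_n$.

Together with (\ref{Yn}), this is the claim up to an absolute constant factor. We read off this factor from the tree-child case and (\ref{tc}). In that case $R=1$, $\tau=1/2$, $W''(\tau)=16$, $\Lambda=12$ and $b=3^{1/3}$.
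\end{proof}

\section{Reticulation-Visible Networks}\label{rv}

To evaluate the expectation in Lemma~\ref{exact}, we need to know the shape of a random assembly. For $t\in(0,1]$, define $x_t$ by $J(x_t)=tJ(\tau)$, and put $m(t):=\Lambda/W'(x_t)$. Then
\begin{equation}\label{dt}
dt=-\Lambda\frac{WW''}{W'^3}\,dx,\qquad\frac{dt}{m(t)}=-s\,dx,\qquad p(t):=\int_t^1\frac{dt'}{m(t')}=x_t-\frac1{v(x_t)}.
\end{equation}

\begin{lmm}\label{shape}
Fix $\delta\in(0,1/4)$ and $\delta'>0$. The following hold under $\mathbb P_n$.
\begin{itemize}
\item[(i)] Let $\varphi$ be bounded and continuous. Except with probability $\Oh(e^{-c\sqrt n})$, we have $q_j\le j^{3/4}$ and $|S_j/n-m(j/n)|\le\delta'$ for all $j\ge\delta n$, and
\[
\bigg|\frac1n\sum_{j>\delta n}\varphi(j/n,\lambda_j,N_j)-\int_\delta^1\Ex_{x_t}\varphi(t,\lambda,N)\,dt\bigg|\le\delta'.
\]
\item[(ii)] For each $i$, the averages $n^{-1}\sum_{j>\delta n}(1+\lambda_j+N_j)^i$ are bounded in probability.
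\item[(iii)] We have $\lim_{\delta\to0}\limsup_n\mathbb P_n\big(\sum_{j\le\delta n}N_j/S_j>\delta'\big)=0$.
\end{itemize}
\end{lmm}
\begin{proof}
Let $\mathcal A_I$ be the event that $q_j\le j^{3/4}$ for all $j\ge I$. By (\ref{exit}), it fails with probability $\Oh(e^{-c\sqrt I})$. Write $z_j$, $\gamma_j$ and $\ell_j=\lambda_j/v$ for the values at $(j,S_j)$. The last step has $N_n=0$ and an independent $\lambda_n$ with density $\nu$, so it can be ignored.

(i) Take $I=\lfloor\delta n\rfloor-1$. Let $\psi_j(S,\ell,N)=\Oh(1+\ell+N)$ have mean zero under $\Ex$. For small $|t|$, insert the factor $e^{t\psi_j}$ into the $j$-th step. By (\ref{tilt}) and (\ref{global}), this step then maps $H_{j-1}^{(\theta)}$ to at most $\exp(Kt^2+Kj^{-1/4})H_j^{(\theta)}$. Starting from (\ref{fG}), we obtain, for any set of indices in $(I,n)$,
\[
\mathbb E_n\big[e^{t\sum\psi_j};\mathcal A_I\big]\le\exp(Kt^2n+Kn^{3/4}).
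\]
So, for any $\delta''>0$, all sums of the $\psi_j$ over intervals have modulus at most $\delta''n$ on $\mathcal A_I$, up to an event of probability $\Oh(e^{-cn})$.

The choice $\psi_j=\ell-1$ gives $\max\ell_j\le1+\delta''n$ and $\sum\ell_j\le2n$. By (\ref{der}),
\[
\log z_j-\log z_{j-1}=-\frac{\gamma_j}{1-\gamma_j}\cdot\frac{\ell_j-1}j+\Oh\left(\frac{(1+\ell_j)^2}{j^2}\right).
\]
Taking for $\psi_j$ the main term times $n$ shows that $\log z_j$ varies by $\Oh(\delta'')$ over $I<j<n$. By (\ref{fG}) and the concavity of $L$, the number $\Lambda nz_{n-1}$ is within $\delta''$ of $1$, except with exponentially small probability. Hence $x(j,S_j)$ is uniformly close to $x_{j/n}$, and $S_j/n$ is uniformly close to $m(j/n)$. Finally, take $\psi_j=\varphi-\Ex\varphi$.

(ii) By (\ref{global}) and (\ref{xi}), a step with the inserted factor $(1+\ell+N)^i$ maps $G^*_{j-1}$ to at most $KG_j^*$. By (\ref{fG}) and (\ref{end}),
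\[
\sum_{j>\delta n}\mathbb E_n[(1+\ell_j+N_j)^i;\mathcal A_I]\le K\sum_{j\le n}\big(1+n^{1/3}e^{-c(n^{1/3}-j^{1/3})}\big)=\Oh(n).
\]
On the event in (i), $\lambda_j\le K\ell_j$.

(iii) Now let $I$ be large but fixed, and work on $\mathcal A_I$. Since $z^2G^{(\theta)}_j=G_j^{(\theta+2)}$, (\ref{fG}) and (\ref{end}) give $\mathbb E_n[z_j^2;\mathcal A_I]\le Kn^{-2}$ for $I\le j\le n/2$. By Markov's inequality, $z_j\le(nj)^{-1/2}$ for all $j=2^iI\le\delta n$, except with probability $\Oh(\delta)$. For these $j$, we then have $J(x)\le(j/n)^{1/2}$ and hence $S_j\ge cj(n/j)^{1/6}$. Since $N_1+\cdots+N_{2j}\le4j$, it follows that $\sum_{I\le j\le\delta n}N_j/S_j\le K\delta^{1/6}$.

The terms with $j<I$ sum to at most $2I/S_1$. For fixed $M$, the paths with $S_1\le M$ make up a vanishing fraction of $f_I^I$ as $S\to\infty$, again by (\ref{nu}). Their weight is thus at most $\delta''G_I+K_{\delta''}G_I^{(2)}$ for every $\delta''>0$. So $S_1\to\infty$ in probability, by (\ref{end}). Letting $I\to\infty$ completes the proof.
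\end{proof}

\begin{lmm}\label{poisson}
The following hold under $\mathbb P_n$.
\begin{itemize}
\item[(i)] For bounded $\varphi$ and $\delta'>0$, except with probability $\Oh(e^{-c\sqrt n})$,
\[
\bigg|\frac1n\sum_j\varphi(d_j)-\int_0^1\sum_d\varphi(d)\frac{w_dx_t^d}{d!\,W(x_t)}\,dt\bigg|\le\delta'.
\]
\item[(ii)] The number of self-pairs is bounded in probability, and
\[
\mathbb E_n\varpi\to\exp\left(-\int_\tau^\rho\Theta\,\frac{WW''}{W'^3}\,dx\right),\qquad\Theta:=\frac{WT''}{2T'}+\frac{yW^2(T''''-T''-2T')}{8T'}.
\]
\end{itemize}
\end{lmm}
\begin{proof}
We condition on $(\lambda_j,N_j)_j$ and use (\ref{choice}). By Lemma~\ref{shape}(i) and summation by parts, $\sum_{i>j}N_i/\bar S_i$ is uniformly close to $p(j/n)$ for $j>\delta n$. Consider a bounded number of chains $j>\delta n$ for which $\lambda_j$ and $N_j$ are bounded. The numbers of stubs that they receive from pairs closing later are then close, in total variation, to independent Poisson variables with means $\lambda_jp(j/n)$.

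(i) By the above, $d_j$ is close in law to $N_j+{\rm Poi}(\lambda_jp(j/n))$. Under $\Ex_{x_t}$, this variable is Poisson with the random parameter $\lambda/v+\lambda p(t)=\lambda x_t$. So it equals $d$ with probability $w_dx_t^d/(d!\,W(x_t))$. Truncating $\lambda_j$ and $N_j$, taking $\delta$ small and applying Lemma~\ref{shape}(i) gives the claim for the conditional mean. The choice of one pair affects $\sum_j\varphi(d_j)$ by $\Oh(1)$, so the bounded differences inequality finishes the proof.

(ii) First let $j\le\delta n$. With high probability, at least $n/2$ pairs close after chain $\delta n$, and each of them chooses chain $j$ with probability at least $c\lambda_j/n$. A sum $D$ of independent indicators satisfies $\mathbb E(1+D)^{-1}\le1/\mathbb ED$. By Lemma~\ref{onechain}(ii), a given pair closing on chain $j$ is therefore a self-pair with conditional probability at most $(\lambda_j/S_j)(K/\lambda_j)$. By Lemma~\ref{shape}(iii), the probability of a self-pair on these chains is small if $\delta$ is small.

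Now let $j>\delta n$. Each pair closing on chain $j$ has both stubs there with probability $\lambda_j/(2\bar S_j)$, independently of the other pairs. By Lemma~\ref{shape}(ii), the number of such pairs is bounded in probability, and so are the values $\lambda_j,N_j$ of their chains. With high probability, these chains are distinct.

Let $1-\chi(d)$ be the expected contribution to $\varpi$ of a chain that has $d$ free stubs, exactly two given ones of which form a pair. Put
\[
\bar\chi(t,\lambda,N):=\mathbb E\chi\big(N+1+{\rm Poi}(\lambda p(t))\big).
\]
By the first paragraph, the conditional expectation of the contribution to $\varpi$ of all chains $j>\delta n$ differs by $o(1)$, in probability, from
\[
\prod_{j>\delta n}\left(1-\frac{\lambda_j\bar\chi(j/n,\lambda_j,N_j)}{2\bar S_j}\right)^{N_j}.
\]
By Lemma~\ref{shape}(i) and (ii), this product converges in probability to
\[
\exp\left(-\int_\delta^1\frac{\Ex_{x_t}[N\lambda\bar\chi(t,\lambda,N)]}{2m(t)}\,dt\right).
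\]
Since $N$ is Poisson with parameter $\lambda/v$,
\[
\frac12\Ex_{x_t}[N\lambda\bar\chi(t,\lambda,N)]=\frac1{2v}\Ex_{x_t}\big[\lambda^2\chi(2+{\rm Poi}(\lambda x_t))\big]=\frac1{W'(x_t)}\sum_{d\ge0}\frac{\chi(d+2)w_{d+2}}2\frac{x_t^d}{d!}.
\]

We claim that the last series is $\Theta(x_t)$. It counts chains with a marked unordered pair of free stubs, weighted by $1$ minus their factor. If the pair lies in the last component, exactly the trees in which it forms a cherry are lost. This gives $(T''/2)/(1-yA)=WT''/(2T')$.

If the pair lies in another component, this component is counted by $A''/2=(T''''-T''')/4$. What it retains is half the generating function of the components with two labeled inner reticulations. By inclusion--exclusion over the two forbidden cherries, this generating function is $(T''''-2T'''+T'')/4+T'/2$. The last term corrects for the symmetric subtree $((1,2),(1,2))$. So the loss is $(T''''-T''-2T')/8$, and the rest of the chain contributes $yW^2/T'$. This proves the claim.

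The result follows from (\ref{dt}) on letting $\delta\to0$. The integral converges at $\rho$, where $\Theta$ has a double pole and $WW''/W'^3$ has a double zero.
\end{proof}

All ingredients for our main results are now in place.

\begin{proof}[Proof of Proposition~\ref{main}]
Let $\Xi_h$ be the sum inside the expectation in Lemma~\ref{exact} for $m=n-h$. Then
\begin{equation}\label{sum}
\frac1{n!\,y^{n-1}Z_n}\sum_k\RV_{n,k}y^k=\sum_{h=0}^{n-1}\frac{Z_{n-h}}{y^hZ_n}\,\mathbb E_{n-h}\Xi_h.
\end{equation}
By Lemma~\ref{onechain}(i), the expectation of $\Xi_h$ given the parent relation is at most $\binom{n-1}hK^h$. By Proposition~\ref{Zn}, $Z_{n-h}/Z_n\le K^{h+1}(n-h)!/n!$. So the $h$-th term of (\ref{sum}) is at most $K^{h+1}/h!$, and we may pass to the limit term by term.

Fix $h$. Then $Z_{n-h}/Z_n\sim(\Lambda n)^{-h}$, and $\Xi_h/n^h$ is bounded in $L^2$ by Lemma~\ref{onechain}(i). The terms of $\Xi_h$ with some $l_j\ge3$ have total expectation $\Oh(n^{h-1})$. We have $\varpi(l_1,\ldots,l_m)=\varpi$ unless an extra leaf is placed on a chain with a self-pair. By Lemma~\ref{poisson}(ii), those terms are $o(n^h)$ in probability.

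The variables $\varrho_2(p_j)$ are conditionally independent and have bounded moments. Their conditional means are $[x^{d_j}](WT''/(2T'))/[x^{d_j}]W$. By Lemma~\ref{poisson}(i) and (\ref{dt}), in probability,
\[
\frac1n\sum_j\varrho_2(p_j)\to\int_0^1\frac{T''(x_t)}{2T'(x_t)}\,dt=\Lambda\zeta_1,\qquad\zeta_1:=\int_\tau^\rho\frac{WW''}{W'^3}\frac{dx}{2(1-2x)}.
\]
Hence $\Xi_h/n^h-\varpi(\Lambda\zeta_1)^h/h!\to0$ in $L^1$. By Lemma~\ref{poisson}(ii), the right-hand side of (\ref{sum}) therefore converges to
\[
\exp\left(\frac{\zeta_1}y-\int_\tau^\rho\Theta\,\frac{WW''}{W'^3}\,dx\right)=e^{\zeta(y)}.
\]
Proposition~\ref{Zn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $X$ take the value $k$ with probability proportional to $\RV_{n,k}y^k$. The functions $\Lambda,b,C$ are smooth. Applying Proposition~\ref{main} at $y$ and at $ye^{t/\sqrt n}$ gives, for all real $t$,
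\[
\mathbb E\exp\big(t(X-\mu(y)n)/\sqrt n\big)\to e^{\sigma^2(y)t^2/2}.
\]
Thus $(X-\mu(y)n)/\sqrt n$ converges to a normal law, which a priori might be degenerate.

In the representation of Lemma~\ref{exact}, $X$ is $m-1$ plus the number of links. Condition on everything except the chains with exactly one free stub and one leaf. There are two such chains: one of weight $1$ without a link, and one of weight $y$ with one link. The choice between them does not affect any other factor. Hence $X$ is conditionally a constant plus a binomial variable with success probability $y/(1+y)$. Its number of trials is at least $cn$, except with probability $\Oh(e^{-c\sqrt n})$. This follows from Lemma~\ref{poisson}(i) and the bounds on the terms of (\ref{sum}), which hold conditionally on the parent relation. Consequently, uniformly in $k$,
\[
\mathbb P(X=k)=\Oh(n^{-1/2}),\qquad\mathbb P(X=k+1)-\mathbb P(X=k)=\Oh(n^{-1}).
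\]
The first bound shows that $\sigma^2(y)>0$. By the second, $\mathbb P(X=k)$ differs by $\Oh(\delta n^{-1/2})$ from its average over a window of length $\delta\sqrt n$. This average is given by the central limit theorem. Letting $\delta\to0$ yields, uniformly in $k$ and $y$,
\[
\mathbb P(X=k)=\frac1{\sigma(y)\sqrt{2\pi n}}\exp\left(-\frac{(k-\mu(y)n)^2}{2\sigma^2(y)n}\right)+o(n^{-1/2}).
\]
For $y=1$, this is (ii). For $\mu(y)=k/n$, it gives (i) in combination with Proposition~\ref{main}.

It remains to find the range of the increasing function $\mu$. Each link uses up a component with a free stub, so $Z_n$ is a polynomial in $y$ of degree at most $2n-2$, with non-negative coefficients. Hence $\log\Lambda$ is a convex function of $\log y$ with slope in $[0,2]$. The coefficients of $W$ dominate those of $1/(1-x)$ and of $1/(1-yx)$, so $\Lambda(y)\ge12\max(1,y^2)$. The slope therefore tends to $0$ as $y\to0$ and to $2$ as $y\to\infty$.
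\end{proof}

\section{Conclusion}\label{con}

With Theorem~\ref{total}, the total numbers of galled, tree-child and reticulation-visible networks are all known to first order. They share the factor $n^{2n}$, with exponential growth rates $8/e^2$, $12/e^2$ and $\Lambda/e^2$, respectively.

The proof also explains why the last two classes have the same polynomial factor $n^{-2/3}$. Near the root of a large random assembly, the chains are long, and their weight is governed by the simple pole of $W$. This part of the assembly therefore looks like a maximally reticulated tree-child network. The rest of $W$ enters only through explicit integrals and through its values at $\tau$.

Our results do not cover all values of $k$. Theorem~\ref{local} gives nothing when $k/n$ tends to $3$, nor in the range between $k\asymp n^{1/2}$ and $k=(1+o(1))n$. The latter range corresponds to $y\to0$, where the pole of $W$ merges with the branch point at $1/2$. It would be interesting to know how $\RV_{n,k}$ passes through the threshold $k=n$.

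\end{document}
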